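\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\That}{\widehat{\mathcal{T}}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\na}{\nabla}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\title[Topping's conjecture for isolated bubbles]{A short proof of Topping's conjecture for harmonic map flow with isolated bubbles}
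\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rupflin, Waldron and Woodward proved that when a single bubble forms at a finite-time singular point of harmonic map flow into an analytic manifold, the body map is continuous there and no neck appears. We give a short proof from $\eps$-regularity and the ordinary \L ojasiewicz--Simon inequality on $S^2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a closed Riemannian manifold and let $u:\R^2\times[0,T)\to N$, with $T<\infty$, be a classical solution of the harmonic map flow
$$\partial_t u=\T(u)$$
whose energy $E(u(t))=\frac12\int|\na u(t)|^2$ stays bounded. By work of Struwe \cite{struwe85}, the maps $u(t)$ converge as $t\nearrow T$ to a \emph{body map} $u(T)$, weakly in $H^1_{loc}$ and smoothly off a finite set. A \emph{bubble at $x$} is a nonconstant weak $H^1_{loc}$ limit of maps $u(x_i+r_i\,\cdot\,,t_i)$, for arbitrary sequences $x_i\to x$, $r_i\to0$ and $t_i\nearrow T$. Bubbles are \emph{harmonic spheres}, that is, smooth harmonic maps from $S^2=\R^2\cup\{\infty\}$.

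Topping \cite{topping} constructed a flow whose body map is discontinuous, and conjectured that this cannot happen if $N$ is real-analytic. Waldron \cite{waldron} proved the conjecture for the round $2$-sphere. Rupflin, Waldron and Woodward \cite{RWW} proved it for all analytic targets at points where only one bubble forms. Their hypothesis uses the outer energy scale of Song and Waldron \cite{songwaldron}.

\begin{defn}
Let $\eps_0>0$ be a sufficiently small constant depending only on $N$. For $v:\R^2\to N$ put
$$\la_{\rho,x}(v)=\inf\Big\{\la\in[0,\rho]:\sup_{\la<r<\rho}E\big(v,\D_r(x)\setminus\D_{r/2}(x)\big)<\eps_0\Big\},\qquad
\underline\la_{\rho,x}(v)=\inf_{a\in\D_{\rho/2}(x)}\la_{\rho,a}(v).$$
\end{defn}

The purpose of this note is to give a simpler proof of their result.

\begin{thm}[\cite{RWW}]\label{thm:main}
Let $N$ be a closed real-analytic Riemannian manifold and $u:\R^2\times[0,T)\to N$ a classical solution of harmonic map flow with $E(u(t))\le E_0$ for all $t$. If $x\in\R^2$ satisfies
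\begin{equation}\label{hyp}
\limsup_{t\nearrow T}\ \underline\la_{\sqrt{T-t},x}(u(t))\cdot\sup_{\D_{\sqrt{T-t}}(x)}|\na u(t)|<\infty,
\end{equation}
then $u(T)$ is continuous at $x$, and $\om(\infty)=u(x,T)$ for every bubble $\om$ at $x$.
\end{thm}

As explained in \cite{RWW}, condition \eqref{hyp} means that at most one bubble forms at $x$ along any sequence of times. The precise value of the small constant $\eps_0$ is therefore immaterial.

The proof in \cite{RWW} starts from an $H^{-1}$ variant of Simon's inequality. It treats two regimes for the size of the bubble, and in one of them cuts the map into two pieces which are estimated separately. Bubble-tree convergence and a further cut-off then give a Gaussian-weighted \L ojasiewicz inequality. This is inserted into the main theorem of \cite{waldron}, which in turn rests on a second monotonicity formula and on pointwise parabolic estimates.

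We replace these steps by two observations. The first is that a map $v$ near a bubble can be compared with the map $z$ obtained from it by one implicit Euler step of the flow on $S^2$. The ordinary \L ojasiewicz--Simon inequality applies to $z$, and $v-z$ is estimated by an integration by parts against the Gaussian. No map is cut or glued, and all bubble sizes are handled together (\S\ref{sec:bubble}). The second is that the weighted inequality makes a power \emph{less than one} of the speed of the rescaled flow integrable. Consequently, Gaussian averages of $u$ that vary slowly with the scale are nearly constant, and this gives both conclusions of the theorem (\S\ref{sec:main}). We lose an arbitrarily small amount in the \L ojasiewicz exponent compared with \cite{RWW}, which does not affect Theorem \ref{thm:main}.

The strategy of combining Struwe's monotonicity formula \cite{struwe88} with a weighted \L ojasiewicz inequality is due to Waldron \cite{waldron}, as is the estimate \eqref{poh}. Proving such an inequality near one bubble by contradiction and compactness is the idea of \cite{RWW}. Comparison maps of a different kind are used in \cite{MRS,rupflin}; ours is a version of Moreau's proximal map \cite{moreau}, and we estimate it as in the energy convexity argument of Colding and Minicozzi \cite{CMwidth}. Lemma \ref{lem:neck} is a form of the usual neck estimate, compare \cite{dingtian,linwang,qingtian}. The choice of radius leading to \eqref{wG} imitates Brezis and Gallouet \cite{BG}, and powers less than one of the speed are also summed in \cite{CMarnold}.

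\subsection*{AI statement} This note was written by an AI system.

\section{\L ojasiewicz estimate near a single bubble}\label{sec:bubble}

Embed $N$ isometrically in $\R^n$, so that $\T(v)=\Delta v+A(v)(\na v,\na v)$ with $A$ normal to $N$. Let $P(p)$ be the orthogonal projection onto $T_pN$. Writing $C_N$ for constants that depend only on $N$, we have
\begin{equation}\label{chord}
|(I-P(p))(p-q)|\le C_N|p-q|^2\qquad\text{for all }p,q\in N.
\end{equation}
We use three standard results on harmonic maps.

\begin{enumerate}
\item[(A)] \emph{$\eps$-regularity} \cite[Lemma 2.1]{dingtian}. If $v:\D_1\to N$ is smooth, with mean value $v_{\D_1}$ and $E(v)\le4\eps_0$, then
$\norm{v-v_{\D_1}}_{W^{2,2}(\D_{1/2})}\le C_N(\norm{\na v}_{L^2(\D_1)}+\norm{\T(v)}_{L^2(\D_1)})$.
\item[(B)] \emph{Removable singularities} \cite[Theorem 3.6]{SU}. A harmonic map of finite energy on a punctured disc extends smoothly over the puncture.
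\item[(C)] \emph{The \L ojasiewicz--Simon inequality} (\cite{simon}; in this form \cite[Theorem 5]{FM} with $k=p=2$). If $N$ is analytic and $\om$ is a harmonic sphere, there are $\gamma\in(1,2]$ and $C$ such that $|E(\zeta)-E(\om)|\le C\norm{\T_{S^2}(\zeta)}_{L^2(S^2)}^\gamma$ for all $\zeta:S^2\to N$ sufficiently close to $\om$ in $W^{2,2}$.
\end{enumerate}

By (A) and (B), smooth maps $\R^2\to N$ with bounded energy and with tension tending to zero in $L^2_{loc}$ subconverge weakly in $H^1_{loc}$ to a harmonic sphere, which may be constant. The convergence is locally uniform in any disc on which the energies are at most $4\eps_0$.

From now on $N$ is analytic. Let $G(y)=e^{-|y|^2/4}$ and $\norm{f}_G^2=\int_{\R^2}|f|^2G$. For a smooth map $v:\R^2\to N$ of finite energy put
$$\Phi(v)=\tfrac12\norm{\na v}_G^2,\qquad \That(v)=\T(v)-\tfrac12\,y\cdot\na v,\qquad \de(v)=\norm{\That(v)}_G .$$
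The trace-free tensor $S_{jk}=\partial_jv\cdot\partial_kv-\frac12|\na v|^2\de_{jk}$ satisfies the Pohozaev identity
\begin{equation}\label{stress}
\dv\big(S\,(y-a)\big)=\T(v)\cdot\big((y-a)\cdot\na v\big)\qquad\text{for each }a\in\R^2 .
\end{equation}
If $\de(v)<\infty$, we take $a=0$ and integrate against $G$ to get $\frac14\norm{|y|\na v}_G^2=-\int\That(v)\cdot(y\cdot\na v)\,G$. Hence
\begin{equation}\label{poh}
\norm{|y|\na v}_G\le4\de(v),\qquad \norm{\T(v)}_G\le3\de(v).
\end{equation}

Write $U_r(a)=\D_{2r}(a)\setminus\D_{r/2}(a)$. The following property is all that we retain from \eqref{hyp}.

\begin{defn}
Let $K\ge1$. A map $v$ is \emph{$(\eps,K)$-simple on $\Omega$}, with centre $a\in\R^2$ and scale $\la>0$, if $E(v,V\cap\Omega)\le\eps$ whenever $V$ is a disc of radius $\la/K$ or an annulus $U_r(a)$ with $r\ge\la$.
\end{defn}

\begin{prop}\label{prop:loj}
Let $v_i:\R^2\to N$ be smooth maps with $E(v_i)\le E_0$ and $\de_i=\de(v_i)\to0$. Suppose that they are $(4\eps_0,K)$-simple on $\D_5$, with centres and scales satisfying $|a_i|+\la_i=O(\de_i)$. Then there are a harmonic sphere $\om$ and an exponent $\alpha>1$ such that, along a subsequence,
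$$|\Phi(v_i)-E(\om)|=O(\de_i^\alpha).$$
\end{prop}

In the rest of this section we take $i$ large and drop it from the notation. The constants in $\lesssim$ are independent of $i$ and of the radius $r$, and $\bar v(r)$ denotes the mean of $v$ over $\partial\D_r(a)$.

\begin{lemma}\label{lem:neck}
\emph{(a)} In the setting of Proposition \ref{prop:loj}, fix $\beta\in(0,\frac14]$. For $2\la\le r\le1$ we have
$$\sup_{\partial\D_r(a)}|v-\bar v(r)|\le C_N\sqrt{\eps_0},\qquad |\bar v(r)-\bar v(1)|\lesssim(\la/r)^{\beta/2}+\de^{1-\beta}.$$
\emph{(b)} A harmonic sphere with energy at most $4\eps_0$ on $U_r(a)$, for some $a$ and all $r>0$, is constant.
\end{lemma}

\begin{proof}
(a) The first estimate holds for all $\la\le r\le2$, by \eqref{poh} and (A) on discs of radius $r/2$ centred on the circle. For the second, use polar coordinates $(r,\phi)$ about $a$, put $s=\log r$, and define
$$f(s)=\int|v-\bar v|^2\,d\phi,\qquad F(s)=\int\big(|v_s|^2+|v_\phi|^2\big)\,d\phi,\qquad Q(s)=\int\big(|v_s|^2-|v_\phi|^2\big)\,d\phi.$$
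Wirtinger's inequality gives $f\le F$. As $v_{ss}=-v_{\phi\phi}+r^2\Delta v$, the first estimate shows that for $\la\le r\le2$
$$f''\ge2\int(v-\bar v)\cdot v_{ss}\,d\phi\ge F-Q-C_N\sqrt{\eps_0}\,F-\tfrac14f-4\int r^4|\T(v)|^2\,d\phi .$$
Since $\eps_0$ is small, we obtain
\begin{equation}\label{ode}
F\le2f''+2g,\qquad\text{where } g=|Q|+4\int r^4|\T(v)|^2\,d\phi .
\end{equation}
Integrating \eqref{stress} over $\D_r(a)$, and using \eqref{poh}, $E(v)\le E_0$ and $|a|\lesssim\de$, we find
$$|Q|\le2\int_{\D_r(a)}|\T(v)|\,|y-a|\,|\na v|\lesssim\de\min(r,\de)\le\de^{2-2\beta}r^{2\beta}.$$

Let $\psi(s)=\big((\la/r)^\beta+\de^{2-2\beta}r^\beta\big)^{-1}$. Then $|\psi'|\le\beta\psi$ and $|\psi''|\le\beta^2\psi$, and the last estimate and \eqref{poh} give $\int_{\{\la\le r\le2\}}\psi g\,ds\lesssim1$. Let $\chi(s)$ be a cut-off function with bounded derivatives which is supported in $\{\la<r<2\}$ and equals $1$ on $\{2\la\le r\le1\}$. Multiplying \eqref{ode} by $\chi\psi$ and integrating by parts twice gives
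$$\int\chi\psi F\,ds\le2\beta^2\int\chi\psi F\,ds+C\int_{\{\la<r<2\la\}\cup\{1<r<2\}}\psi F\,ds+C .$$
On $\{\la<r<2\la\}$ we have $\psi\le2$ and $\int F\,ds\le2E_0$. On $\{1<r<2\}$ we have $\psi\le\de^{-2}$, and $\int F\,ds\lesssim\de^2$ by \eqref{poh}. Thus $\int\chi\psi F\,ds\lesssim1$, and
$$|\bar v(r)-\bar v(1)|\le\int_{\log r}^0F^{1/2}\,ds\lesssim\Big(\int_{\log r}^0\psi^{-1}\,ds\Big)^{1/2}\lesssim(\la/r)^{\beta/2}+\de^{1-\beta}.$$

(b) Here \eqref{ode} holds for all $s\in\R$, with $g=0$. So $f$ is bounded and convex, hence constant, and $F=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:loj}]
By \eqref{poh}, (A) and (B), a subsequence of the maps $\tilde v=v(a+\la\,\cdot\,)$ converges to a harmonic sphere $\om$ locally uniformly on $\R^2$, and hence in $L^4(S^2)$. With $\gamma$ as in (C), fix $\beta\in(0,\frac14]$ such that $\alpha:=(1-2\beta)\gamma>1$.

\smallskip
\noindent\textbf{The comparison map.} Fix a large constant $\La$, depending on $N$ and $\om$. We claim that there are maps $\tilde z:S^2\to N$, converging to $\om$ in $W^{2,4}\subset C^1$, such that
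\begin{equation}\label{euler}
\T_{S^2}(\tilde z)=\La P(\tilde z)(\tilde z-\tilde v).
\end{equation}
To see this, write $\tilde z=\pi_N(\om+\xi)$, where $\pi_N$ is the nearest point projection. The map
$$W^{2,4}(\om^*TN)\times L^4(S^2,\R^n)\ni(\xi,\tilde v)\longmapsto P(\om)\big[\T_{S^2}(\tilde z)-\La P(\tilde z)(\tilde z-\tilde v)\big]\in L^4(\om^*TN)$$
is smooth near $(0,\om)$ and vanishes there. Its derivative in $\xi$ at that point is $-(J+\La)$, where $J$ is the Jacobi operator of $\om$. This is invertible for large $\La$, so the implicit function theorem applies. It yields \eqref{euler} because $P(\om)$ is injective on $T_{\tilde z}N$.

Now put
$$z(y)=\tilde z\Big(\frac{y-a}\la\Big),\qquad w=v-z,\qquad \si(y)=\frac{2\la}{\la^2+|y-a|^2}.$$
In these coordinates the round metric is $\si^2|dy|^2$. Hence, with $C_\om=1+\sup_{S^2}|d\om|$,
\begin{equation}\label{z}
\T(z)=-\La\si^2P(z)w,\qquad|\na z|\le C_\om\si .
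\end{equation}
Since $|a|+\la\lesssim\de$, we also have
\begin{equation}\label{tail}
\norm{|y|\na z}_G^2+|E(z)-\Phi(z)|\lesssim\int\min(1,|y|^2)\,\si^2\lesssim|a|^2+\la^2|\log\la|\lesssim\de^{2-2\beta}.
\end{equation}
By \eqref{z}, the oscillation of $z$ outside $\D_r(a)$ is $O(\la/r)$. So for $2\la\le r\le1$, Lemma \ref{lem:neck}(a) gives
\begin{equation}\label{wneck}
\sup_{\partial\D_r(a)}|w-\bar w(r)|\le C_N\sqrt{\eps_0}+O(\la/r),\qquad|\bar w(r)-\bar w(1)|\lesssim(\la/r)^{\beta/2}+\de^{1-\beta}.
\end{equation}
For each fixed $R$ we have $w\to0$ uniformly on $\D_{R\la}(a)$. Taking $R$ large and using \eqref{wneck} for $r\ge R\la$, we conclude that
\begin{equation}\label{small}
|w|\le C_N\sqrt{\eps_0}\qquad\text{on }\D_1(a).
\end{equation}

\smallskip
\noindent\textbf{The estimate of $w$.} Let $X^2=\norm{\na w}_G^2+\int\si^2|w|^2$ and $L=\Delta-\frac12y\cdot\na$, so that $\norm{\na w}_G^2=-\int w\cdot(Lv-Lz)\,G$. Here
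$$Lv=\That(v)-A(v)(\na v,\na v),\qquad Lz=-\La\si^2P(z)w-\tfrac12y\cdot\na z-A(z)(\na z,\na z).$$
The terms involving $A$ are normal to $N$ at $v$ and at $z$ respectively. Thus \eqref{chord} and \eqref{tail} give
$$\int\big(|\na w|^2+\La\si^2|P(z)w|^2\big)G\le C\de^{1-\beta}\norm{w}_G+C_N\int|w|^2\big(|\na v|^2+|\na z|^2\big)G .$$
On $\D_1(a)$, we have $|P(z)w|\ge\frac12|w|$ by \eqref{chord} and \eqref{small}, and
$$C_N|w|^2\big(|\na v|^2+|\na z|^2\big)\le C_N|w|^2\big(2|\na w|^2+3C_\om^2\si^2\big)\le\tfrac12|\na w|^2+\tfrac\La8\si^2|w|^2,$$
because $\eps_0$ is small in terms of $N$ and $\La$ is large. This part of the last integral is therefore absorbed on the left. Outside $\D_1(a)$ we use only that $w$ is bounded, and that the integral of $|\na v|^2G+\si^2$ over this region is $O(\de^2)$, by \eqref{poh} and $\la\lesssim\de$. Altogether,
\begin{equation}\label{X}
X^2\lesssim\de^{1-\beta}\norm{w}_G+\de^2 .
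\end{equation}

The Gaussian Poincar\'e inequality and the trace inequality on $\D_1(a)$ give $\norm{w}_G\lesssim X+|\bar w(1)|$. The trace inequality on $\D_\la(a)$, where $\si\ge1/\la$, gives $|\bar w(\la)|\lesssim X$. Integrating radially and using Cauchy--Schwarz, we get $|\bar w(r)|\lesssim X\sqrt{\log(r/\la)}$ for $2\la\le r\le1$. We choose $r=\min(1,\la\de^{-2/\beta})$. Then $|\bar w(r)-\bar w(1)|\lesssim\de^{1-\beta}$, trivially if $r=1$ and by \eqref{wneck} otherwise. Hence
\begin{equation}\label{wG}
\norm{w}_G\lesssim X|\log\de|^{1/2}+\de^{1-\beta}\lesssim\de^{-\beta}(X+\de).
\end{equation}
Together, \eqref{X} and \eqref{wG} show that $X\lesssim\de^{1-2\beta}$ and $\norm{w}_G\lesssim\de^{1-3\beta}$.

\smallskip
\noindent\textbf{Comparison of energies.} By the formula for $Lz$, together with \eqref{chord}, \eqref{z} and \eqref{tail},
$$|\Phi(v)-\Phi(z)|=\Big|\tfrac12\norm{\na w}_G^2-\int w\cdot Lz\;G\Big|\lesssim X^2+\de^{1-\beta}\norm{w}_G\lesssim\de^{2-4\beta}.$$
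By \eqref{euler} we have $\norm{\T_{S^2}(\tilde z)}_{L^2(S^2)}\le\La X$, so (C) gives $|E(z)-E(\om)|\lesssim X^\gamma\lesssim\de^\alpha$. As $\alpha\le2-4\beta$, these two estimates and \eqref{tail} prove the proposition.
\end{proof}

\section{Uniform \L ojasiewicz estimate and proof of the main theorem}\label{sec:main}

\begin{thm}\label{thm:loj}
Given $E_0$ and $K$, there are $\theta\in(0,1)$ and a finite set $\EE\subset[0,E_0]$ such that
$$\dist(\Phi(v),\EE)^\theta\le\de(v)$$
for every smooth map $v:\R^2\to N$ with $E(v)\le E_0$ which is $(3\eps_0,K)$-simple on $\D_5$.
\end{thm}

\begin{proof}
We first check that the conclusion of Proposition \ref{prop:loj} holds for any sequence of such maps with $\de_i\to0$. Maps with $\de_i=0$ are constant by \eqref{poh}, so we only need to consider the case $\de_i>0$ and $(|a_i|+\la_i)/\de_i\to\infty$. By \eqref{poh} there is a fixed $R$ with $E(v_i,\D_5\setminus\D_{R\de_i})\le\eps_0$. For large $i$, either $R\de_i\le\la_i/K$, or else $|a_i|\ge\la_i$ and $\D_{R\de_i}\subset U_{|a_i|}(a_i)$. Either way $E(v_i,\D_5)\le4\eps_0$, and the proposition applies with centre $0$ and scale $\de_i$.

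Next we claim that for each $c\in[0,E_0]$ there is an integer $k\ge2$ such that all maps as in the statement satisfy
$$|\Phi(v)-c|<1/k\quad\Longrightarrow\quad|\Phi(v)-c|^{1-1/k}\le\de(v).$$
If not, there are maps $v_k$ with $\Phi(v_k)\to c$ and $\de_k<|\Phi(v_k)-c|^{1-1/k}$. Along a subsequence we have $|\Phi(v_k)-E(\om)|\lesssim\de_k^\alpha$. Then $E(\om)=c$ and $0<|\Phi(v_k)-c|\lesssim|\Phi(v_k)-c|^{\alpha(1-1/k)}$, which is impossible as $\alpha>1$.

Finitely many of the intervals $(c-1/k,c+1/k)$ cover $[0,E_0]$. Let $\EE$ be the set of their centres and $\theta$ the largest of the corresponding numbers $1-1/k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that the point in \eqref{hyp} is the origin. For $\varphi\in C_c^\infty(\R^2)$ we have
\begin{equation}\label{local}
\frac{d}{dt}\,\frac12\int\varphi^2|\na u|^2=-\int\varphi^2|u_t|^2-2\int\varphi\,u_t\cdot(\na\varphi\cdot\na u).
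\end{equation}
Using Young's inequality and letting $\varphi\to1$ with $\sup|\na\varphi|\to0$, we see that $u_t\in L^2(\R^2\times(0,T))$. Therefore
$$\kappa(t):=\norm{u_t}_{L^2(\R^2\times(t,T))}\to0\qquad\text{as }t\nearrow T .$$

\smallskip
\noindent\textbf{The maps $u(t)$ are simple.} Choose $\rho_0$ such that $\D_{2\rho_0}\setminus\{0\}$ contains no singular point and $E(u(T),\D_{2\rho_0})\le\eps_0/2$. Let $t$ be close to $T$ and put $\rho=\sqrt{T-t}$. Take $0\le\varphi\le1$ supported in $\D_{2\rho_0}\setminus\{0\}$, equal to $1$ on $\D_{\rho_0}\setminus\D_{\rho/2}$, and with $|\na\varphi|\le C/\rho$. Integrating \eqref{local} from $t$ to $T$ gives
$$E\big(u(t),\D_{\rho_0}\setminus\D_{\rho/2}\big)\le\eps_0/2+\kappa(t)^2+C\kappa(t)\le\eps_0 .$$
By \eqref{hyp} we can choose $a\in\D_{\rho/2}$ and $\la>2\la_{\rho,a}(u(t))$ with $\la\sup_{\D_\rho}|\na u(t)|$ bounded independently of $t$. For a suitable fixed $K$, every disc of radius $\la/K$ then meets $\D_{\rho/2}$ in a set of energy at most $\eps_0$. For $r\ge\la$, the set $U_r(a)\cap\D_{\rho/2}$ lies in $\D_\rho(a)$. It is thus covered by at most two annuli $\D_s(a)\setminus\D_{s/2}(a)$ with $\la_{\rho,a}(u(t))<s\le\rho$, and has energy at most $2\eps_0$. Hence $u(t)$ is $(3\eps_0,K)$-simple on $\D_{\rho_0}$ for all $t$ near $T$.

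\smallskip
\noindent\textbf{Gaussian averages.} For $x\in\R^2$, $t\le T$ and $0<r<\sqrt t$, put $v_r(y)=u(x+ry,t-r^2)$ and
$$m(r)=\frac1{4\pi}\int v_r\,G\,dy,\qquad M(r)=M(x,t,r)=\frac1{4\pi}\int u(x+ry,t)\,G\,dy .$$

\noindent\textbf{Claim.} \emph{There is a constant $C$ such that, whenever $|x|$, $T-t$ and $R$ are sufficiently small and $0<R'\le R$,}
\begin{equation}\label{claim}
|M(R)-M(R')|\le C\eta^{1-\theta},\qquad\text{where }\ \eta=\kappa(t-R^2)+\sup_{R'\le r\le R}|rM'(r)| .
\end{equation}

To prove this, note that $r\partial_rv_r=y\cdot\na v_r-2\T(v_r)=-2\That(v_r)$. With $\de(r)=\de(v_r)$, this gives Struwe's formula: $\Phi(v_r)$ is locally absolutely continuous, and $r\partial_r\Phi(v_r)=2\de(r)^2$. In particular $\de=0$ almost everywhere on the set where $\Phi(v_r)\in\EE$. For $r\le R$ the map $v_r$ is $(3\eps_0,K)$-simple on $\D_5$, so off this set Theorem \ref{thm:loj} gives $\de^\theta\le\de^2\dist(\Phi(v_r),\EE)^{-\theta(2-\theta)}$. Since $\theta(2-\theta)<1$, we obtain
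\begin{equation}\label{length}
\int_0^R\de(r)^\theta\,\frac{dr}r\le\int_0^{E_0}\dist(c,\EE)^{-\theta(2-\theta)}\,dc<\infty .
\end{equation}
Write $\kappa=\kappa(t-R^2)$ and $b(r)=\norm{\T(v_r)}_{L^2(\R^2)}=r\norm{u_t(t-r^2)}_{L^2(\R^2)}$. For $r\le R$, Cauchy--Schwarz in time and a change of variables give
\begin{equation}\label{kappa}
\norm{v_r-u(x+r\,\cdot\,,t)}_{L^2(\R^2)}\le\kappa,\qquad\int_0^Rb(r)^2\,\frac{dr}r\le\kappa^2 .
\end{equation}
Thus $|m-M|\lesssim\kappa$. Moreover,
\begin{equation}\label{deriv}
4\pi rM'=-\int u(x+ry,t)\dv(yG),\qquad 4\pi rm'=-\int v_r\dv(yG)-2\int\T(v_r)\,G,
\end{equation}
so $|rm'|\lesssim\eta+b$ on $[R',R]$. We also have $|rm'|\lesssim\de$, because $r\partial_rv_r=-2\That(v_r)$. We may assume that $\eta>0$. Considering the cases $b\le\eta$ and $b>\eta$, we find
$$|rm'|\lesssim\eta^{1-\theta}\de^\theta+b^2/\eta .$$
By \eqref{length} and \eqref{kappa}, it follows that $|m(R)-m(R')|\lesssim\eta^{1-\theta}+\kappa^2/\eta$. As $\kappa\le\eta\lesssim1$, the claim is proved.

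\smallskip
\noindent\textbf{Continuity of the body map.} Take $t=T$. Since $\na u(T)\in L^2$,
$$|r\partial_rM(x,T,r)|\le\int r\,|\na u(x+ry,T)|\,|y|\,G\,dy\to0\qquad\text{as }r\to0,$$
uniformly in $x$. By \eqref{claim}, the mollifications $M(\,\cdot\,,T,r)$ of $u(T)$ converge uniformly near the origin as $r\to0$. Hence $u(T)$ is continuous there.

\smallskip
\noindent\textbf{Absence of necks.} Let $\om=\lim u(x_i+r_i\,\cdot\,,t_i)$ be a bubble at the origin. Put $M_i(r)=M(x_i,t_i,r)$, and let $a_i$ and $\la_i$ be the centre and scale of the simple map $u(t_i)$.

Suppose that $s_i\to0$ and that $u(x_i+s_i\,\cdot\,,t_i)$ converges weakly to $\om'$ along a subsequence. For suitable $t_i'\in(t_i-s_i^2,t_i)$, the tension of $u(x_i+s_i\,\cdot\,,t_i')$ has $L^2$ norm at most $\kappa(t_i-s_i^2)$. As in \eqref{kappa}, the same bound holds for the $L^2$ distance of this map from $u(x_i+s_i\,\cdot\,,t_i)$. Hence $\om'$ is a harmonic sphere.

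If in addition $\la_i/s_i$ tends to $0$ or $\infty$, then $\om'$ is constant. Indeed, if $\la_i/s_i\to0$ and $(a_i-x_i)/s_i$ subconverges to a point $a'$, then simplicity gives $E(\om',U_r(a'))\le3\eps_0$ for all $r>0$. In the remaining cases it gives $E(\om')\le3\eps_0$. So Lemma \ref{lem:neck}(b) applies.

Taking $s_i=r_i$, we see that $\la_i=O(r_i)$. Therefore, if $s_i\to0$ and $s_i/r_i\to\infty$, every limit $\om'$ is constant, and $s_iM_i'(s_i)\to0$ by \eqref{deriv}. It now follows from \eqref{claim} that
$$M_i(R_i)-M_i(\ell_ir_i)\to0\qquad\text{whenever }\ell_i\to\infty,\ R_i\to0\text{ and }\ell_ir_i\le R_i .$$
On the other hand,
$$\lim_{\ell\to\infty}\lim_{i\to\infty}M_i(\ell r_i)=\lim_{\ell\to\infty}\frac1{4\pi}\int\om(\ell y)\,G\,dy=\om(\infty),\qquad
\lim_{R\to0}\lim_{i\to\infty}M_i(R)=\lim_{R\to0}M(0,T,R)=u(0,T).$$
Letting $\ell_i\to\infty$ and $R_i\to0$ sufficiently slowly, we conclude that $\om(\infty)=u(0,T)$.
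\end{proof}

\end{document}
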